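\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title[Harada's conjecture II]{Harada's conjecture II for the finite simple groups and the quasi-simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the product of the irreducible complex character degrees divides the product of the conjugacy class sizes for every finite simple group, and for every quasi-simple quotient of a simply connected finite group of Lie type. There is no restriction on the rank or on the field.
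\end{abstract}
\maketitle

\section{Introduction}

Harada's conjecture II \cite{Ha} asserts that, for every finite group $X$, the number
$$h(X)=\prod_{K\in \mathrm{Cl}(X)}|K|\Big/\prod_{\chi\in\Irr(X)}\chi(1)$$
is an integer. Chigira verified this for the simple groups in the Atlas (see \cite[\S1]{Ki}), and Hida \cite{Hi} proved it for the symmetric and alternating groups. It was proved by Miyamoto \cite{Mi} for groups of nilpotency class two, and recently by Harouni \cite{Hr} for all nilpotent groups. Abe \cite{Ab} reformulated it in terms of Gram determinants.

Among groups of Lie type of unbounded rank, the conjecture is known for $GL_n(q)$ and $GU_n(q)$, by Sugimoto \cite{Su} and Hida and Sugimoto \cite{HS}. In these groups the classes and the characters carry the same labels, and the divisibility holds label by label away from the defining prime. For the other types, a centralizer need not have as many unipotent characters as unipotent classes. Its component groups create a further difficulty at the bad primes. In this paper we treat all types.

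\begin{theorem}\label{lie}
Let $\bG_{sc}$ be a simple, simply connected algebraic group with a Steinberg endomorphism $F$ such that $\bG_{sc}^F$ is perfect. Let $Z_0\leq Z(\bG_{sc}^F)$ and $S=\bG_{sc}^F/Z_0$. Then $h(S)$ is an integer.
\end{theorem}

This covers the simple groups of Lie type and, for example, the perfect groups $SU_n(q)$, $Sp_{2n}(q)$, $\Omega_n^\pm(q)$ and $Spin_n^\pm(q)$. Together with Hida's theorem and Chigira's verification for the sporadic groups and the Tits group, it gives the following.

\begin{theorem}\label{simple}
Harada's conjecture II holds for every finite simple group.
\end{theorem}

We work one prime at a time. Good primes are handled by a determinant argument. For bad primes we compare the character degrees and the class sizes with a third quantity, formed from the connected centres of Levi subgroups. It can be computed both along Lusztig series and along semisimple classes. The problem then becomes one of estimating the degrees of unipotent characters of centralizers.

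In \S2 we collect the tools and treat the good primes. The comparison is set up in \S3. The prime $2$ for classical groups occupies \S\S4--7, the exceptional groups are treated in \S8, and the defining prime in \S9.

\section{Preliminaries}

\subsection{Notation}
Fix a prime $\ell$ and a valuation $v$ of $\overline{\mathbb Q}$ with $v(\ell)=1$ and valuation ring $\cO$. Put $\df(\chi)=v(|X|/\chi(1))$ and $\df(x)=v(|C_X(x)|)$. Then $v(h(X))=\sum_\chi\df(\chi)-\sum_x\df(x)$, where $x$ runs over class representatives.

Algebraic groups are written in bold, and $H=\bH^F$. We write $GL^+=GL$ and $GL^-=GU$. The numbers of partitions and bipartitions of $a$ are $\pi(a)$ and $\pi_2(a)$; both are $0$ unless $a$ is a non-negative integer. Standard facts on characters are taken from \cite{Ca,GM2}, and those on unipotent classes from \cite{LS,Wa}.

\subsection{A determinant argument}
Let $S\trianglelefteq G$ be finite groups with abelian quotient, such that restriction from $G$ to $S$ is multiplicity free. For $\chi\in\Irr(G)$, let $n_\chi$ be the number of constituents of $\chi_S$ and put
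$$c(\chi)=\min_{x\in S}v(\chi(x)).$$
For $x\in S$, let $n_x$ be the number of $S$-classes in $x^G$. Until \S9, sums over $\chi$ run over $\Irr(G)$ modulo multiplication by $\Irr(G/S)$, and sums over $x$ run over the $G$-classes in $S$. The two index sets have the same size. Put
$$\Delta(G)=\sum_\chi\df_G(\chi)-\sum_x\df_G(x).$$

\begin{lemma}\label{det}
\begin{enumerate}
\item[(i)] If $c(\chi)=0$ for all $\chi$, then $v(h(S))\geq0$.
\item[(ii)] In general, $v(h(S))\geq\Delta(G)-\sum_\chi(n_\chi-1)c(\chi)$.
\end{enumerate}
\end{lemma}

Part (i) is an instance of the classical inequality between the conductor of a commutative order and its index in the maximal order.

\begin{proof}
Note first that $c$ does not increase on passing to a constituent of a restriction to a group between $S$ and $G$.

Let $S\leq X\leq Y\leq G$ with $t=|Y:X|$ equal to $1$ or a prime. Identify the class functions on $X$ with the centre of the group algebra. Let $\Lambda$ be the ring of $\cO$-valued class functions. The functions $f$ with $f(x)\in|C_X(x)|\cO$ for all $x$ form an ideal $\Lambda'=\Tr_1^X(\cO X)$ of $\Lambda$. Multiplication by $\tau\in\Lambda'$ thus maps $\Lambda$ into $\Lambda'$. Its eigenvalue on $\theta\in\Irr(X)$ is $\langle\tau,\theta\rangle|X|/\theta(1)$.

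For $x\in S$, let $\tau_x$ be $|C_X(x)|$ times the characteristic function of $(x^{-1})^Y$. If $\theta^Y$ is irreducible, then $\langle\tau_x,\theta\rangle$ is $\theta^Y(x)$ or $\theta^Y(x)/t$. The residue field of $\cO$ is infinite, so some $\cO$-combination $\tau$ of the $\tau_x$ has $v(\langle\tau,\theta\rangle)\leq c(\theta^Y)$ for all such $\theta$. Taking determinants with $X=Y=S$ gives (i).

Now let $t$ be prime and $1\neq\zeta\in\Irr(Y/X)$. Multiplication by $\tau$ preserves the space of class functions $f$ supported on $S$ with $f^y=\zeta(y)f$ for $y\in Y$. This space has a basis indexed by the $Y$-classes in $S$ that split in $X$. It has another indexed by the characters of $Y$ that split on $X$, modulo $\Irr(Y/S)$. Taking determinants on it gives
$$R:=\sum_{\chi\text{ split}}\df_Y(\chi)-\sum_{x\text{ split}}\df_Y(x)\geq-\sum_{\chi\text{ split}}c(\chi).$$
There are also equally many non-split $\chi$ and non-split $x$, whence $\Delta(X)=\Delta(Y)+(t-1)R$. Each splitting creates $t-1$ further constituents. So (ii) follows by descending from $G$ to $S$ in steps of prime index.
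\end{proof}

\subsection{Lusztig series}
Let $S$ be as in Theorem \ref{lie}, in characteristic $p$, and let $r$ be the rank of $\bG_{sc}$. Until \S9 we assume $\ell\neq p$. Except in \S8.3 and \S9, $F$ is a Frobenius map over $\mathbb F_q$.

Choose $\bG$ with connected centre and derived group $\bG_{sc}/Z_0$. Then $S$ is the subgroup of $G$ generated by the unipotent elements, $\Irr(G/S)\simeq Z(\bG^*)^F$, and restriction to $S$ is multiplicity free \cite{L2}, \cite[Theorem 15.11]{CE}.

Let $\cC$ be the set of semisimple $G$-classes in $S$. Let $\cX$ be the set of semisimple classes of $(\bG^*_{ad})^F$ that lie in the image of $G^*$. For $s$ in either set, $\bH_s$ is its connected centralizer. For any element $x$, put $A(x)=C(x)^F/C^\circ(x)^F$. Steinberg's count of semisimple classes gives
\begin{equation}\label{steinberg}
\sum_{s\in\cC}|A(s)|^{-1}=q^r/|Z_0|=\sum_{s\in\cX}|A(s)|^{-1}.
\end{equation}
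By the Jordan decomposition, the characters $\chi$ correspond to pairs $(s,\psi)$, where $s\in\cX$ and $\psi$ is a unipotent character of $H_s$ taken modulo $A(s)$. Here $n_\chi=|A(s)_\psi|$, and $\df(\chi)=\df(\psi)$ when the centralizer is formed in $G^*$.

Let $a(\chi)$ be the order at $0$ of the degree polynomial of $\chi$, and let $f_\chi$ be its denominator.

\begin{proposition}[{\cite[Theorem 3.7]{GM1}}]\label{GM}
For $\chi\in\Irr(G)$ there is an $F$-stable unipotent class of $\bG$, whose Springer fibres have dimension $a(\chi)$, such that
$$\sum_j\frac{|A|}{|A(u_j)|}\chi(u_j)=\pm\frac{q^{a(\chi)}|A|}{f_\chi}.$$
Here $A$ is the component group of the class and the $u_j$ represent its $G$-classes.
\end{proposition}

Hence $c(\chi)\leq v(|A|/f_\chi)$. Only bad primes divide $|A|$, so Lemma \ref{det}(i) yields:

\begin{corollary}\label{good}
If $\ell\neq p$ is good for $\bG$, then $v(h(S))\geq0$.
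\end{corollary}

In particular we may exclude type $A$ until \S9.

We need two more remarks. First, Alvis--Curtis duality preserves $c$, since it preserves $\cO$-valued class functions and commutes with restriction to $S$. Second, $c(\chi)\leq v(\langle\gamma,\chi\rangle)$ whenever $\gamma$ is an $\cO$-combination of projective characters supported on $SZ(G)$, because $\gamma(g)\in|C_G(g)|\cO$. The Gelfand--Graev character and its dual then show that $c(\chi)=0$ if $\psi$ is the trivial or the Steinberg character.

\subsection{Centralizers in classical groups}
Let $\bG$ be of type $B_n$, $C_n$ or $D_n$ with $q$ odd. A semisimple element $s$ determines, up to sign, an element of a symplectic or special orthogonal algebraic group. Let the eigenvalues $1$ and $-1$ occupy $a$ and $b$ of the $n$ coordinates of a maximal torus. Modulo the centre and up to isogeny, $H_s$ is a product of two classical groups of ranks $a$ and $b$ and of \emph{linear factors} $GL_m^\epsilon(q^k)$; see \cite[\S2.3]{Ng}. If $F$ interchanges the eigenvalues $\pm1$, the two classical factors merge into one over $\mathbb F_{q^2}$. This does not happen when $s$ comes from the finite isometry group, in particular when $s\in\cC$.

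Let $\lambda$ be the number of unipotent classes of the product of the linear factors. It is also the number of unipotent characters of this product.

An element with semisimple part $s$ is described by a triple $(u_1,u_2,\mu)$. Here $u_1,u_2$ are unipotent classes of the isometry groups of the two eigenspaces, and $\mu$ takes $\lambda$ values. Let $\delta_i$ be the number of distinct even (symplectic case) or odd (orthogonal case) Jordan block sizes of $u_i$, and put $\delta=\delta_1+\delta_2$. The component group in the full isometry group has order $2^\delta$.

Call $(u_1,u_2)$ \emph{even} if all these sizes have even multiplicity, and \emph{odd} otherwise. In even dimension, similitudes with non-square multiplier fuse the odd pairs two by two.

Type $B_a$ has $U_a$ unipotent characters and type ${}^2D_a$ has $k_a$, where
$$U_a=\sum_{j\geq0}\pi_2(a-j^2-j),\qquad k_a=\sum_{j>0\text{ odd}}\pi_2(a-j^2).$$
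Thus $U_0,\dots,U_8=1,2,6,12,25,46,86,148,255$ and $k_1,\dots,k_5=1,2,5,10,20$. By an identity of Gauss, $4k_a=\sum_{j\in\mathbb Z}\pi_2(a-j^2)-\pi(a/2)$. It also follows that the graph automorphism has $k_a+\pi(a/2)$ orbits on the unipotent characters of split $D_a$.

\begin{lemma}\label{count}
Let $q$ be odd and $a\geq1$. The number of unipotent classes is at most $\min(2U_a,4k_a)$ for $Sp_{2a}(q)$, at most $U_a$ for $SO_{2a+1}(q)$ and $SO^\pm_{2a}(q)$, and at most $2k_a$ for $O_{2a}^\pm(q)$.
\end{lemma}

\begin{proof}
By \cite{Wa} and the Jacobi triple product identity, the numbers for $Sp_{2a}$, $SO_{2a+1}$ and $O_{2a}^\pm$ are respectively
$$\sum_{j\geq0}\pi_2\big(a-\tfrac{j^2+j}2\big),\quad\sum_{j\geq0}\pi_2(a-2j^2-2j),\quad\tfrac12\Big(\sum_{j\in\mathbb Z}\pi_2(a-2j^2)\pm\pi(a/2)\Big).$$
The group $SO^+_{2a}$ has $\pi(a/2)$ more than $O^+_{2a}$. Now compare term by term, using $\pi(a/2)\leq\pi_2(a-1)-\pi_2(a-2)$ and $3\pi(a/2)\leq\pi_2(a)$.
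\end{proof}

\section{Unipotent characters and unipotent classes}

\subsection{The comparison}
Let $\bH$ be connected reductive over $\mathbb F_q$. Let $\cU(H)$ be the space of class functions supported on unipotent elements, and let $\cV(H)$ be the span of the unipotent characters. For $\cW=\cU$ or $\cV$, each $F$-stable Levi subgroup $\bM$ has a cuspidal subspace $\cW^\circ(M)$, and there is an orthogonal decomposition
\begin{equation}\label{decomp}
\cW(H)\simeq\Big(\bigoplus_{\bM}\cW^\circ(M)\Big)^H,
\end{equation}
compatible with isomorphisms of $(\bH,F)$.

For $\cV$, the cuspidal subspace is the kernel of all proper Lusztig restrictions. Then \eqref{decomp} follows from the Mackey formula for unipotent characters \cite[Theorem 1.35]{BMM}. For $\cU$, it is spanned by the characteristic functions of cuspidal pairs. Then \eqref{decomp} says that the generalized Green functions form an orthogonal basis \cite[9.11, \S\S24--25]{L1}. By \cite{L3} this holds for all $p$.

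Let $\Theta$ act on the summand of $\bM$ as the scalar $v(|Z^\circ(\bM)^F|)$.

\begin{lemma}\label{classes}
Let $A$ be a finite group acting on $(\bH,F)$. The trace of $\Theta$ on $\cU(H)^A$ is $\sum_uv(|C_{\bH}^\circ(u)^F|)$, where $u$ runs over the $A$-orbits of unipotent classes.
\end{lemma}

\begin{proof}
Let $\iota$ run over the $F$-stable pairs consisting of a unipotent class and an irreducible equivariant local system. Let $Y_\iota$ and $X_\iota$ be the characteristic functions of the local system and of its intersection cohomology extension, normalized as in \cite[24.2]{L1}. The map $Y_\iota\mapsto X_\iota$ is unipotent and commutes with $A$.

Rescale the usual inner product by $|C^\circ_{\bH}(u)^F|$ on the class of $u$. The $Y_\iota$ then become orthonormal. Alternatively, rescale it by $|Z^\circ(\bM)^F|$ on the summand of $\bM$. By \cite[24.3]{L1}, the $X_\iota$ then become orthogonal, and their squared norms are powers of $q^{1/2}$. So the two rescalings have the same determinant on $\cU(H)^A$, up to a power of $q^{1/2}$. Apply $v$.
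\end{proof}

Define an operator on $\cV(H)$ by $\cD\psi=\df(\psi)\psi-\Theta\psi$. The connected centre of $\bH$ cancels, so $\cD$ is the sum of the corresponding operators for the $F$-simple factors. For $s\in\cX$, let $\cD(s)$ be the trace of $\cD$ on $\cV(H_s)^{A(s)}$, and let $\kappa(s)$ be the dimension of this space.

\begin{proposition}\label{main}
We have
$$v(h(S))\geq\sum_{s\in\cX}\cD(s)-\sum_xv(|A(x)|)-\sum_\chi(n_\chi-1)c(\chi).$$
\end{proposition}

\begin{proof}
Put $Z=Z(\bG^*)^F$. For an $F$-stable Levi subgroup $\bL$ of $\bG$, regard the space $\mathrm{CF}(L)$ of class functions as a module for $N_G(\bL)/L\times Z$, where $Z$ acts through multiplication by linear characters. Define
$$I(\bL)=\Big(\bigoplus_s\cU^\circ(C^\circ_{\bL}(s)^F)\Big)^L,\qquad
I^*(\bL)=\Big(\bigoplus_s\cV^\circ(C_{L^*}(s))\Big)^{L^*}.$$
Here $s$ runs over the isolated semisimple elements of $L$ and of $L^*$ respectively.

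For any semisimple $s\in L$, the map $\bM\mapsto C_{\bL}(Z^\circ(\bM))$ is a bijection from the Levi subgroups of $C_{\bL}^\circ(s)$ to the Levi subgroups of $\bL$ in which $s$ is isolated. It preserves connected centres. So the Jordan decomposition of elements and \eqref{decomp} give
$$\mathrm{CF}(L)\simeq\Big(\bigoplus_{\bL'\leq\bL}I(\bL')\Big)^L.$$

Since $Z(\bL)$ is connected, the Jordan decomposition of characters of $L$ can be chosen equivariant for automorphisms and for $Z$; see \cite[Theorem 7.1]{DM} and \cite[Theorem 3.1]{CS}. It gives the same formula with $I^*$ in place of $I$. Indeed, duality matches the classes of pairs $\bL'\leq\bL$ and their stabilizers in the relative Weyl groups. By induction on $\dim\bL$, the modules $I(\bL)$ and $I^*(\bL)$ are isomorphic.

Now take invariants, weight their dimensions by $v(|Z^\circ(\bL)^F|)=v(|Z^\circ(\bL^*)^F|)$, and sum over the classes of $\bL$. With centralizers formed in $\bG$ and $\bG^*$, we get
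$$\sum_{s\in\cC}\Tr\big(\Theta,\cU(H_s)^{A(s)}\big)=\sum_{s\in\cX}\Tr\big(\Theta,\cV(H_s)^{A(s)}\big).$$
By Lemma \ref{classes}, this means $\Delta(G)=\sum_s\cD(s)-\sum_xv(|A(x)|)$. Apply Lemma \ref{det}(ii).
\end{proof}

\subsection{Estimates for simple factors}
Let $H$ be of simple type over a field of $q_0$ elements, and let $\Phi_e$ denote the cyclotomic polynomials. We have $|H|_{p'}/\psi(1)_{p'}=(f_\psi)_{p'}\prod_e\Phi_e(q_0)^{a_e(\psi)}$. Accordingly
$$\cD=v(f)+\sum_ev(\Phi_e(q_0))\cD_e,\qquad\cD_e=a_e-\Theta_e,$$
where $\Theta_e$ records the multiplicity of $\Phi_e$ in the order of $Z^\circ(\bM)$.

\begin{lemma}\label{slack}
\begin{enumerate}
\item[(i)] Each $\cD_e$ is positive semi-definite.
\item[(ii)] For $GL_m^\epsilon(q_0)$, we have $\Tr\cD=\sum_{\mu\vdash m}\sum_i(\mu_i-1)\,v((\epsilon q_0)^{\mu_i}-1)$.
\item[(iii)] Let $e=1$ or $2$. The mean eigenvalue of $\cD_e$ is at least $a/2$ in types $B_a$ and $C_a$, and at least $(a-1)/2$ in type ${}^2D_a$. It is at least $4/5$ in type $G_2$, and at least $1$ in the other exceptional types, including ${}^3D_4$.
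\item[(iv)] Let $e=1$ or $2$ and let $H$ be split of type $D_a$. The mean eigenvalue of $\cD_e$ on the invariants of a graph automorphism is at least $(a-1)/2$. On their orthogonal complement, $\cD_e\geq a/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By $e$-Harish-Chandra theory \cite[\S\S3, 5]{BMM}, $a_e(\psi)$ is the $\Phi_e$-rank of the centre of the Levi subgroup in the $e$-cuspidal pair below $\psi$. A summand with $\Theta_e\geq j$ is induced through an $e$-split Levi subgroup whose centre has $\Phi_e$-rank at least $j$. It therefore lies in the span of the $\psi$ with $a_e(\psi)\geq j$. Sum the resulting inequalities between orthogonal projections over $j\geq1$.

(ii) Only tori occur in \eqref{decomp}. Use the hook formula and the fact that the partitions of $m$ have, in total, $h$ times as many hooks of length $h$ as parts equal to $h$ \cite{Be}.

(iii), (iv) Ennola duality \cite[Theorem 3.3]{BMM} reduces us to $e=1$. In a Harish-Chandra series, functions with $\Theta_1\geq j$ correspond to functions on the relative Weyl group induced from parabolic subgroups whose fixed spaces have dimension at least $j$. Hence $\Tr\cD_1$ is the sum, over all series and all classes $w$ of the relative Weyl group, of the codimension of the fixed space of $w$.

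In exceptional types there are at most two classes of reflections, so the principal series contributes at least $2|\Irr(W^F)|-4$. This gives the stated bounds.

Put $\Pi(t)=\sum\pi(a)t^a$ and $E=\sum_{h\geq1}(2h-1)t^h/(1-t^h)$. The contributions of Weyl groups of type $B$ have generating series $\Pi^2E$. So the traces have generating series $KE$, where $K=\sum U_at^a$ in type $B$ and $K=\sum k_at^a$ in type ${}^2D$.

By Gauss's product formula, $K$ in the first case and $K/t$ in the second has the form $\prod(1-t^h)^{-c_h}$, with $c_1=2$ and $c_h\leq3$. Since $hc_h\leq2(2h-1)$, logarithmic differentiation gives (iii).

On the graph invariants in split type $D_a$, the trace exceeds that for ${}^2D_a$ by the coefficient of $t^a$ in
$$\frac t2\frac d{dt}\Pi(t^2)+\Pi(t^2)\sum_{h\geq1}\frac{(h-1)t^h}{1-t^h}.$$
This coefficient is at least $\frac a2\pi(a/2)$, while the dimension increases by $\pi(a/2)$. The complement is spanned by differences of degenerate characters, which have $a_1=a$. It involves only tori with positive cycles of even length, so $\Theta_1\leq a/2$ there. For triality the complement is spanned by the conjugates of such differences, and the trace on the $10$-dimensional space of invariants is $23$.
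\end{proof}

Suppose that each factor is given a \emph{weight} $\sigma_i$, at most the mean eigenvalue of its operator $\cD^{(i)}$. For split $D_a$ we require this on the graph invariants, and we require $\cD^{(i)}\geq\sigma_i$ on the complement. With $\sigma(s)=\sum_i\sigma_i$ we claim that
\begin{equation}\label{additive}
\cD(s)\geq\sigma(s)\kappa(s).
\end{equation}
To see this, split the tensor factors of type $D$ as in (iv). An element $g\in A(s)$ that stabilizes one of the resulting tensor products permutes its factors. Let $V_i$ be a factor that is not a complement. Any power of $g$ stabilizing $V_i$ acts trivially on it, so $\Tr(g\cD^{(i)})=\Tr(g)\Tr(\cD^{(i)},V_i)/\dim V_i$. Average over $g$, and use the operator inequality for the complements.

\subsection{The prime 2}
Let $\ell=2$, so that $v(q_0^2-1)\geq3$. We take the weights $3a/2$ for $B_a$ and $C_a$, $3(a-1)/2$ for $D_a$ and ${}^2D_a$, $12/5$ for $G_2$, and $3$ for the other exceptional types.

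For factors of type $A$, including those occurring as $B_1$, $D_2$ or $D_3$, we take the exact mean. By Lemma \ref{slack}(ii) it is at least $3/2$, $5/3$, $23/5$ for $A_1$, $A_2$, $A_3$. It is at least $2$, $5/2$, $29/5$ for $A_1(q^2)$, $A_1(q^4)$, $A_3^\pm(q^2)$. For $A_{m-1}$ with $m\geq4$ it is at least $3$: only $(1^m)$ and $(3,1^{m-3})$ can contribute less than $3$, and $(4,1^{m-4})$ contributes at least $12$.

Put $e(x)=v(|A(x)|)+n_x-1$. If $\tilde x\in G_{sc}$ lifts $x$, then comparing class sizes gives
\begin{equation}\label{lift}
|A(x)|\,n_x=|A(\tilde x)|\cdot|\{z\in Z_0:z\tilde x\in\tilde x^{G_{sc}}\}|.
\end{equation}
For $s\in\cX$ and $s\in\cC$ respectively, define
\begin{align*}
P(s)&=\cD(s)+\sum_\chi(n_\chi-1)(1-c(\chi))-2\kappa(s)+2/|A(s)|,\\
Q(s)&=\sum_x(e(x)-2)+2/|A(s)|,
\end{align*}
summing over the $\chi$ and $x$ that belong to $s$. Globally $\sum n_\chi=\sum n_x$. So \eqref{steinberg} and Proposition \ref{main} give
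\begin{equation}\label{PQ}
v(h(S))\geq\sum_{s\in\cX}P(s)-\sum_{s\in\cC}Q(s).
\end{equation}

Call $\max(e(x)-2,0)$ the \emph{excess} of $x$. Since $n_s=1$, the term $x=s$ shows that $Q(s)$ is at most the sum of the excesses, plus $1/2$ if $|A(s)|=4$.

Suppose that $H_s$ is a torus, or has a single $F$-simple factor of type $A_1$ or $A_2$. We shall see that $c(\chi)\leq1$ whenever $n_\chi>1$. With $t=|A(s)|$ we then have
\begin{equation}\label{small}
P(s)\geq t-3+2/t\geq0.
\end{equation}
In all other cases, except $H_s=G_2(q)$, we have $\sigma(s)\geq3$.

\section{Character values of classical groups}

In \S\S4--7, $\bG$ has type $B_n$, $C_n$ or $D_n$, $q$ is odd and $\ell=2$.

\begin{lemma}\label{content}
Let $\chi$ correspond to $(s,\bigotimes\psi_i)$. Then $c(\chi)\leq\sum c_i$, where
\begin{enumerate}
\item[(a)] for a linear factor with label $\mu$, $c_i$ is the number of even parts of the conjugate partition $\mu'$;
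\item[(b)] for a classical factor over $\mathbb F_q$, $c_i=0$;
\item[(c)] for a classical factor over $\mathbb F_{q^2}$, $c_i=\sigma_i/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bL$ be dual to the centralizer of the odd part of $s$, which is a Levi subgroup. Lusztig induction is an isometry between the corresponding unions of $2$-blocks \cite[Theorem 9.12]{CE}, and it preserves virtual projective characters. Write $\chi=\pm R_L^G\chi_L$. All $2$-regular elements lie in $SZ(G)$. So it suffices to find a virtual projective character $\gamma$ of $L$ with $v(\langle\gamma,\chi_L\rangle)\leq\sum c_i$.

For an $F$-stable Levi subgroup $\bM\leq\bL$, let $\gamma_M$ be the Lusztig induction of the dual of the Gelfand--Graev character of $M$. Induce the function $m_\psi(w)=\langle\psi,R_{T_w}1\rangle$ from the Weyl coset of $H_s$ to that of $L$. Then $\pm\langle\gamma_M,\chi_L\rangle$ is the average of the induced function over the Weyl coset of $M$.

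These averages factor over the components of $\bL$. On the linear components some average is $\pm1$, because a product of Schur functions $s_\mu(z_1^k,z_2^k,\dots)$ has leading coefficient $1$. We may therefore assume that $s$ is a $2$-element.

Take a variable $y$ and, for each \emph{type} $(k,\epsilon)$, infinitely many variables $z$. To a signed cycle of length $l$ attach $y^l+\sum2kz^{l/k}$. The sum is over the variables for which $k\mid l$ and $\epsilon^{l/k}$ is the sign of the cycle. Let $\Psi(w)$ be the product of these expressions over the cycles of $w$, and let $\Psi(\psi)$ be the average of $m_\psi(w)\Psi(w)$.

By Frobenius reciprocity, the coefficient of $y^j\prod z^{m_z}$ in $\Psi(\psi)$ is the above average for the Levi subgroup with a classical factor of rank $j$ and linear factors $GL^\epsilon_{m_z}(q^k)$. In type $D$ with $j=0$ it is a sum of at most two such averages. Moreover $\Psi(\psi)=\prod\Psi(\psi_i)$. By Gauss's lemma it suffices to find a coefficient of $\Psi(\psi_i)$ of valuation at most $c_i$.

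(a) Let the factor be $GL^\epsilon_m(q^k)$. Then $\epsilon=+$ or $k$ is odd. Otherwise $q^k+1\equiv2\pmod4$, so the eigenvalues would be the square roots of $-1$, forcing $k=1$. Keep only $y$ and the variables of type $(1,\epsilon)$. Then $\Psi(\psi_i)$ becomes
$$\pm s_\mu(y^k,z_1^k,z_1^k,z_2^k,z_2^k,\dots).$$
Its leading coefficient is $\pm\prod_j(\mu_{2j}-\mu_{2j+1}+1)$, of valuation at most $c_i$.

(b) Let $\psi_i$ have label $(\alpha,\beta)$ in its Harish-Chandra series, and let $z_1,z_2,\dots$ have type $(1,+)$. First exclude the principal series of split type $D$. The cuspidal character has multiplicity $\pm1$ in $R_{T_w}1$, where $w$ has negative cycles of lengths $2,4,\dots,2j$ in types $B,C$, or $1,3,\dots,2j-1$ in type $D$. This follows by removing cohooks \cite[\S4.6]{GM2}.

Represent a cycle of $w$ of length $l>1$ by one variable of type $(l,-)$, and the cycle of length $1$ by $y$. Multiply the resulting monomial by $\prod z_i^{\alpha_i+\beta_i}$. Up to sign, its coefficient is the leading coefficient of $s_\alpha s_\beta$, which is $1$.

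In the principal series of split type $D$, keep only $y$ and the $z_i$. If $\alpha=\beta$ we get $s_\alpha(y,z)s_\alpha(z)$, with leading coefficient $1$. Otherwise we get $s_\alpha(y,z)s_\beta(z)+s_\beta(y,z)s_\alpha(z)$. Put $y$ in the $i$-th place of the lexicographic order, where $i$ is least with $\alpha_i\neq\beta_i$. The leading coefficient is again $1$.

(c) All cycle lengths are doubled. The argument for (b) applies, with an extra factor $2$ for each variable of negative type. There are $j\leq a/2$ of these in types $B,C$, and at most $(a-1)/2$ in type $D$, where $a$ is the rank of the factor.
\end{proof}

Write $\sigma(s)=\sigma_0+\sigma_1$, where $\sigma_0$ comes from the classical factors over $\mathbb F_q$.

\begin{corollary}\label{Pbound}
For all $s\in\cX$ we have $P(s)\geq0$ and $P(s)\geq(\sigma_0-2)\kappa(s)+2/|A(s)|$.
\end{corollary}

\begin{proof}
Each even part contributes at least $3$ in Lemma \ref{slack}(ii). On the set of $\psi$ fixed by a subgroup of $A(s)$, the label of each linear factor is uniformly distributed. So $\sum c_i$ has mean at most $\sigma_1/3$ on such a set.

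A sum weighted by $n_\chi-1$ is $|A(s)|^{-1}$ times a sum over the fixed sets of the pairs $(g,g')$ in $A(s)$ with $g\neq1$. As $n_\chi\leq4$, it follows that
$$\sum_\chi(n_\chi-1)(c(\chi)-1)\leq\max(\sigma_1-3,0)\kappa(s).$$
By \eqref{additive}, $P(s)\geq(\sigma_0+\min(\sigma_1,3)-2)\kappa(s)+2/|A(s)|$. If $\sigma(s)<3$, use \eqref{small} for the first claim.
\end{proof}

In each of the next three sections we bound the $Q(s)$ by values of $P$, using no element of $\cX$ twice. By \eqref{PQ} this proves $v(h(S))\geq0$.

\section{Symplectic groups in odd characteristic}

Let $s\in\cC$ lift to an element of $Sp_{2n}(q)$ with characteristic polynomial $g(t)$, and put $m=a+b$. By \eqref{lift}, $e(x)=\delta$, except that $e(x)=\delta+1$ when $Z_0\neq1$ and $\tilde x$ is conjugate to $-\tilde x$. Let $\xi_a$ be the number of unipotent classes of $Sp_{2a}(q)$, and let $T=\xi_a\xi_b\lambda$ be the number of triples.

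If $b>0$, two semisimple classes of $SO_{2n+1}(q)$ have characteristic polynomial $(t-1)g(t)$. One lies in $\cX$ if $Z_0\neq1$, and both do if $Z_0=1$. They have $\sigma_0\geq3(m-1)/2$. By Lemma \ref{count} they have $\kappa\geq U_ak_b\lambda\geq T/8$, and $\kappa\geq T/4$ if $a=0$.

Using both $g(t)$ and $g(-t)$, we assign to each $s$ with $A(s)=1$ one such class for each non-zero entry of $(a,b)$. If $A(s)\neq1$, then $g(t)=g(-t)$ and $a=b$, and we assign one class when $a>0$.

\medskip
\textbf{Case 1}: $A(s)=1$. We have $m\geq2\delta-2$ always, and $m\geq4\delta-4$ for an even pair. Since odd pairs are fused, $Q(s)\leq T\max(m-2,0)/4$. For $m\geq3$, the assigned values of $P$ total at least $T(3m-7)/8\geq T(m-2)/4$.

\medskip
\textbf{Case 2}: $A(s)\neq1$. Suppose $a\leq2$. The excess is then at most $1$, and it occurs only for triples $(u,u,\mu)$ with $\delta_1=1$. It is cancelled in $Q(s)$ by the class $(u,1,\mu)$, which has $e=1$. So $Q(s)\leq0$.

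Suppose $a\geq3$. Multiplication by $-1$ pairs off the classes counted in Case 1, except for at most $\xi_a\lambda$ of them. Each exception has excess at most $2\delta_1-1\leq m-3$. As $\xi_a\geq16$,
$$Q(s)\leq T(m-2)/8+\xi_a\lambda(m-3)\leq T(3m-7)/16.$$
This is at most the assigned value of $P$.

\section{Orthogonal groups of odd dimension in odd characteristic}

A polynomial $(t-1)g(t)$ belongs to at most one semisimple class of $\Omega_{2n+1}(q)$. We group the $s\in\cC$ belonging to $g(t)$ and $g(-t)$, and assign to them the class of $PSp_{2n}(q)$ defined by $g$. With $m=a+b$, this class has $\sigma_0\geq3m/2$. It has $\kappa\geq U_aU_b\lambda$ if $g(t)\neq g(-t)$, and $\kappa\geq U_aU_b\lambda/2$ otherwise.

Each polynomial gives at most $U_aU_b\lambda$ classes of $SO_{2n+1}(q)$ inside $\Omega_{2n+1}(q)$. At most two $G$-classes lie above each, and they have $e(x)\leq\delta$. If $\delta_2>0$ there is only one. Indeed, changing sign on one odd block in each eigenspace conjugates the two lifts to the spin group.

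Now $\delta_1\leq1+a/2$ and $\delta_2\leq1+b/2$. So the total excess above one class is at most
$$\max(\delta-2,\ 2\delta_1-4,\ 0)\leq\max(m/2,\ a-2).$$
For $m\geq4$, the bounds for $(a,b)$ and $(b,a)$ sum to at most $3m/2-2$. For $m=3$ and $m=2$, the left-hand bounds sum to at most $2$ and $1$ respectively. For $m\leq1$ there is no excess. Corollary \ref{Pbound} completes this case.

\section{Orthogonal groups of even dimension in odd characteristic}

Let $z_0$ generate the kernel of $Spin_{2n}\to SO_{2n}$. Put $\nu=2$ if $|Z(G_{sc})|=4$ and $Z_0\leq\langle z_0\rangle$, and $\nu=1$ otherwise.

Fix a semisimple class $\bar s$ of $S/Z(S)$, with the sign chosen so that $a\geq b$. We assign $\bar s\in\cX$ to the set of $s\in\cC$ above it. If $\nu=2$ and $b>0$, we also assign the class obtained by changing the types of both eigenspaces. That class lies in $\cX$ but not in the simple group.

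When $|A(s)|=4$, the extra $1/2$ in $Q(s)$ is covered by the last term in Corollary \ref{Pbound}. It remains to bound the total excess $\mathcal E$ above $\bar s$.

\subsection{Bounds for $e(x)$}
Put $\eta=1$ if the image of $x$ in $SO_{2n}^\pm(q)$ is conjugate to its negative by a proper similitude, and $\eta=0$ otherwise. Then $\eta=1$ implies $a=b$ and $\delta_1=\delta_2$. Note that $A(x)$ embeds in the corresponding group for the image of $x$ in $G_{ad}$. Note also that $n_x$ is the index in $G_{ad}$ of the product of the simple group with the stabilizer of $x$.

\begin{itemize}
\item If $\delta=0$, then $v(|A(x)|)\leq\eta$ and $n_x\leq2$. There is no excess.
\item For an even pair with $\delta>0$, we have $v(|A(x)|)\leq\delta-1+\eta$ and $n_x=1$.
\item For an odd pair, $v(|A(x)|)\leq\delta-2+\eta$. If $\delta_1\delta_2>0$, changing sign on one odd block in each eigenspace conjugates $\tilde x$ to $z_0\tilde x$. The bound then drops by $1$ when $z_0\notin Z_0$.
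\item By spinor norms, $n_x=4$ requires that on each eigenspace no odd block size is repeated and all odd blocks have the same discriminant. If $z_0\in Z_0$, the discriminant must also agree between the eigenspaces. This leaves at most one $G_{ad}$-class in a geometric class, or two when $\delta_1\delta_2>0$ and $z_0\notin Z_0$.
\end{itemize}

Thus $e(x)\leq\delta-1+\eta$ for $\delta>0$, apart from a \emph{surplus}. The surplus totals at most $2$ in each geometric class without repeated odd blocks. The number of $G$-classes above a $G_{ad}$-class is at most $\nu$ if $\delta_1\delta_2>0$, and at most $2\nu$ otherwise.

A geometric class with $\delta>0$ contains $2^{\delta-2}$ triples if $\delta_1\delta_2>0$, and $2^{\delta-1}$ otherwise. Ignoring $\eta$, its excess per triple is therefore at most $\nu\max(\omega,0)$, where $\omega$ is as follows.
$$\begin{array}{l|ll}
&\text{odd pair}&\text{even pair}\\\hline
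\delta_1\delta_2>0&(\delta-2)/2&\delta-3\\
\delta_1\delta_2=0&1\ (\delta\leq3),\quad\delta-5/2\ (\delta\geq4)&2\delta-6
\end{array}$$

Let $\sigma_a$ be the weight of the orthogonal factor of rank $a$. We have $a\geq\delta_1^2/2$, and $a\geq\delta_1^2$ for an even pair. Hence $\sigma_a\geq2\delta_1$ for $a\geq3$, and $\sigma_a\geq2\delta_1-2$ for $a\leq2$. For an even pair, $\sigma_a\geq4\delta_1-4$. For the second row of the table, use $\sigma_a\geq3(a-1)/2$ and $\sigma_2\geq2$. We obtain
\begin{equation}\label{Dineq}
\sigma_0-2\geq4\omega\qquad\text{if }a\geq3\text{ and }(a,b)\neq(3,0),(4,0).
\end{equation}
If $a=b\geq3$, the two sides differ by at least $2$, and by at least $16/5$ if $a=b=3$. Below, $\omega$ denotes its largest value for the given $\bar s$.

\subsection{The cases}
\textbf{Case 1}: \eqref{Dineq} applies and $|A(\bar s)|<4$. Then $\eta=0$. If $b>0$, there are at most $4k_ak_b\lambda$ triples, and there are $\nu$ assigned classes with $\kappa\geq k_ak_b\lambda$. If $b=0$, there are at most $2k_a\lambda$ triples and $\kappa\geq k_a\lambda$. In both situations \eqref{Dineq} and Corollary \ref{Pbound} suffice.

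\medskip
\textbf{Case 2}: $a=b\geq3$ and $|A(\bar s)|=4$. Multiplication by $-1$ pairs off the classes with $\eta=0$. At most $2k_a\lambda$ adjoint classes have $\eta=1$ and $\delta>0$, and each has excess at most $2\lfloor\sqrt{2a}\rfloor$. So
$$\mathcal E\leq\nu\lambda\big(2k_a^2\omega+4k_a\lfloor\sqrt{2a}\rfloor\big).$$
The assigned classes supply at least $\nu\lambda k_a^2(\sigma_0-2)/2$. We need $(\sigma_0-2-4\omega)k_a\geq8\lfloor\sqrt{2a}\rfloor$. This holds because $k_3=5$ and $k_a\geq4\lfloor\sqrt{2a}\rfloor$ for $a\geq4$.

\medskip
\textbf{Case 3}: $b=0$ and $2\leq a\leq4$. Excess arises only from the surplus. For $a=2$ this requires Jordan type $(3,1)$ on a space of plus type. For $a=3$ it requires $(5,1)$, and for $a=4$ one of $(7,1)$, $(5,3)$, $(3,2,2,1)$. So $\mathcal E\leq4\lambda,4\lambda,12\lambda$ respectively, while $P(\bar s)\geq4\lambda,13\lambda,25\lambda$.

\medskip
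\textbf{Case 4}: $a=b=2$. We count for each $A(\bar s)$-orbit of $\mu$. If one eigenspace has minus type, excess occurs only when both $u_i$ are regular, and it totals at most $4\nu$. Each assigned class supplies at least $3\cdot2=6$. If both have plus type, the pairs of Jordan types $(3,1)$, $(2,2)$ also contribute, and the total is at most $8\nu\leq16$. Here $\bar s$ alone supplies at least $6\cdot4=24$.

\medskip
For the remaining $(a,b)$ there is no excess.

\section{Exceptional groups}

We identify $\bG^*_{ad}$ with $\bG_{ad}$ and assign to $s\in\cC$ its image $\bar s\in\cX$. At most $|Z(S)|$ classes have the same image, and only one does if $A(\bar s)\neq1$. The types of $\bH_s$ are given by proper subdiagrams of the extended Dynkin diagram. If $A(\bar s)\neq1$, the subdiagram is stable under the corresponding symmetry.

Let $\bH$ be the centralizer in $\bG_{sc}$ and let $u\in\bH$ be unipotent. The component group of $u$ is an extension of its component group in $\bH_{ad}$ by a quotient of $Z(\bM)/Z^\circ(\bM)$, for any Levi subgroup $\bM\leq\bH$ containing $u$. The order of $Z(\bM)/Z^\circ(\bM)$ is that of the torsion subgroup of the weight lattice modulo the roots of $\bM$. The counts below follow from this and from the tables in \cite{LS}.

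\subsection{The prime 2}
If $n_\chi>1$, the type is $E_6$ or $E_7$, and $c(\chi)\leq1$ by Proposition \ref{GM}. Hence $P(s)\geq(\sigma(s)-2)\kappa(s)$ for all $s$. Together with \eqref{small}, this gives $P(s)\geq0$.

Outside type $E_6$, positive excess requires $8$ to divide \eqref{lift}. In type $E_6$ it requires $n_x=3$ and $|A(x)|$ even. Table 1 lists the possible $\bH_s$. It gives an upper bound for the number of geometric classes with positive excess, and a lower bound for $P(\bar s)$ valid for all rational forms.

\begin{table}[ht]
\caption{Classes with positive excess.}
\begin{tabular}{llll}\hline
$\bG$&$\bH_s$&classes&$P(\bar s)$\\\hline
$F_4$&$F_4$, $B_4$&$1$&$37$\\
$E_6$&$E_6$, $A_5A_1$&$1$&$30$\\
$E_7$&$D_6A_1$&$12$&$504$\\
$E_7$, $A(\bar s)\neq1$&$D_4A_1^2$&$3$&$90$\\
&$A_7$&$2$&$22$\\
&$A_3^2A_1$&$3$&$53$\\
&$A_3^2$&$1$&$19$\\
&$A_1^5$&$1$&$8$\\
$E_8$&$E_8$, $D_8$, $D_5A_3$&$2$&$100$\\\hline
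\end{tabular}
\end{table}

For $A_1^5$ we used that one factor is $F$-stable, since the smallest Levi subgroup containing $\bH_s$ has type $D_4A_1$.

Each geometric class contributes an excess of at most $8$. The one exception is the regular class of $A_3^2A_1$, whose component group has order at most $16$ and which contributes at most $32$. In every row the total, multiplied by the number of $s$ above $\bar s$, is at most $P(\bar s)$. So $v(h(S))\geq0$ by \eqref{PQ}.

\subsection{The primes 3 and 5}
1) Let $\ell=3$ and let $\bG$ have type $E_6$. We show that $c(\chi)=0$ for all $\chi$, so that Lemma \ref{det}(i) applies.

If $c(\chi)>0$, then Proposition \ref{GM} shows that $\chi$ and its dual both have $a$-value $7$, and that $3\nmid f_\chi$. The sum of the two $a$-values is at most the number of positive roots of $\bH_s$. The proper subsystems with at least $14$ positive roots are $D_5$, $A_5$ and $A_5A_1$, and they have no such character. So $\psi$ is one of the two characters with $f_\psi=2$ in the eight-element family of $E_6$.

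Let $\varphi$ be the Weyl group character of degree $60$ in this family, extended to $WF$, and put
$$\gamma=|W|^{-1}\sum_w\varphi(wF)\sum_\theta R_{T_w}\theta.$$
This function is supported on unipotent elements. Its multiplicities are $3$-integral: they are $0$ or $\pm1/2$ for central $s$, and all other centralizers have classical type. So $\gamma$ is an $\cO$-combination of projective characters. Its multiplicity at $\chi$ is $\pm1/2$, whence $c(\chi)=0$.

\medskip
2) Let $\ell=3$ and let $\bG$ have type $G_2$, $F_4$, $E_7$ or $E_8$. We use Proposition \ref{main}, in which every $\cD(s)$ is non-negative. Table 2 lists the $\bH_s$ for which $V=\sum_xv(|A(x)|)$, summed over the $x$ belonging to $s$, can be positive.

\begin{table}[ht]
\caption{Upper bounds for $V$ and lower bounds for $\cD(\bar s)$ when $V>0$.}
\begin{tabular}{lll|lll}\hline
$\bH_s$&$V$&$\cD(\bar s)$&$\bH_s$&$V$&$\cD(\bar s)$\\\hline
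$A_2$, $A_2^2$, $A_2^3$&$3$&$5$&$F_4$, $E_6$&$2$&$30$\\
$A_2^3A_1$&$6$&$10$&$E_6A_1$&$4$&$60$\\
$A_5A_2$&$6$&$33$&$E_6A_2$&$81$&$90$\\
$A_5A_2A_1$&$24$&$66$&$E_7$&$8$&$76$\\
$A_8$&$9$&$30$&$E_7A_1$&$16$&$152$\\
$G_2$&$2$&$8$&$E_8$&$28$&$166$\\\hline
\end{tabular}
\end{table}

In the rows of type $A$, a contributing class has all Jordan block sizes divisible by $3$ in the factors $A_2$, $A_5$, $A_8$. Also $F$ must fix the central subgroup of order $3$. So $3\mid q_0-\epsilon$ for these factors, and Lemma \ref{slack}(ii) with \eqref{additive} gives the bound for $\cD(\bar s)$. In the other rows we use Lemma \ref{slack}(iii).

The adjoint groups $G_2,F_4,E_6,E_7,E_8$ have $1,1,1,2,7$ geometric unipotent classes whose component group has order divisible by $3$. In $E_6A_2$, the class $D_4(a_1)$ contributes $6$. There are at most $25$ other rational unipotent classes in adjoint $E_6$. Each contributes at most $3$, and only when the $A_2$-component is regular.

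The last sum in Proposition \ref{main} matters only in type $E_7$, for $A(\bar s)\neq1$. There $c(\chi)\leq1$, and $c(\chi)>0$ forces $\chi$ and its dual to have $a$-values in $\{7,16\}$. The symmetric subdiagrams with at least $14$ positive roots are $A_5$, $D_4A_1^2$, $A_7$ and $E_6$. Only the last two have such characters, and for them the loss is at most $\kappa(\bar s)-2$.

For $E_6$ we have $V+28\leq30$. For $A_7$ we have $V=0$, and the even parts in Lemma \ref{slack}(ii) give $\cD(\bar s)\geq24>20$. Hence $v(h(S))\geq0$.

\medskip
3) Let $\ell=5$, so that $\bG$ has type $E_8$. Then $V>0$ in only two cases. For $s=1$ we have $V=2\leq\sum_\psi v(f_\psi)\leq\cD(s)$. For $\bH_s$ of type $A_4^2$ with $5\mid q_0-\epsilon$, we have $V=5$ and $\cD(s)\geq15$.

\subsection{Suzuki and Ree groups}
Here $S=G$, and we show that $c(\chi)=0$ for all $\chi$. If the Sylow $\ell$-subgroups are abelian, then $\chi$ has height zero \cite{KM}. It therefore takes a unit value on a defect class of its block. This leaves ${}^2F_4(q^2)$ with $\ell=3$.

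Semisimple characters, regular characters and characters of defect zero have $c=0$. There is one other non-unipotent character, and its centralizer has type ${}^2A_2$. It has multiplicity $\pm2$ in the virtual projective character $\sum_\theta R_T\theta$, where $|T|=q^4-q^2+1$.

By the degrees in \cite[\S13.9]{Ca}, each unipotent character satisfies one of the following.
\begin{itemize}
\item Its degree is prime to $3$.
\item It has multiplicity $1$ in $R_T1$ for the maximally split torus $T$.
\item Its degree polynomial is not divisible by one of $\Phi_{12}$, $\Phi_{24}'$, $\Phi_{24}''$. It then has multiplicity $\pm1$ in $R_T1$ for the torus of that order \cite{BMM}.
\end{itemize}
In each case $c=0$, as required.

\section{The defining characteristic}

Let $\ell=p$. Let $N$ and $N_s$ be the numbers of positive roots of $\bG_{sc}$ and $\bH_s$, and define $q$ by $|S|_p=q^N$.

If $x\in S$ has semisimple part $s$, then $\df(x)\leq N_sv(q)$. If $\theta\in\Irr(S)$ lies in the series of $s$ and $\theta^*$ is its Alvis--Curtis dual, then $v(\theta(1))+v(\theta^*(1))\leq N_sv(q)$. So it suffices to show that $N_s$ has mean at most $2N/3$, both over the classes and over the characters of $S$.

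Let $X=G_{ad}$ in the first case and $X=G^*_{ad}$ in the second, and put $d=|X:X'|$. The classes of $S$ lie over the semisimple $X$-classes in $X'$. The characters lie over those in certain cosets of $X'$. Let $\phi(s)$ be the size of the fibre, divided by $|Z(S)|$ in the case of classes. Form $A(s)$ in $X$, and put $w(s)=3N_s/N-2$. We show that $\sum\phi(s)w(s)\leq0$ on each coset.

Let $\kappa^\circ$ be the number of unipotent classes of the centralizer in $G_{sc}$, or the number of unipotent characters of $H_s$, respectively. Then $\phi(s)\geq\kappa^\circ/|A(s)|$. Also $\phi(s)\leq\kappa^\circ$ for classes, and $\phi(s)\leq|A(s)|\kappa^\circ$ for characters.

We have $\kappa^\circ\geq4$ unless $H_s$ is a torus or has a single $F$-simple factor $A_1$ or $A_2$. In these cases $\kappa^\circ\geq1,2,3$ respectively. It follows that $-\kappa^\circ w(s)\geq2$ whenever $N_s\leq N/2$, with two exceptions. A centralizer $A_2$ in $A_3$ or $G_2$ gives only $3/2$. A centralizer $A_1(q^2)$ in $B_2$ lies in a coset on which $w\leq0$, and can be ignored.

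Since $\sum|A(s)|^{-1}=q^r/d$ on each coset, it suffices to prove
\begin{equation}\label{crit}
\sum_{w(s)>0}\phi(s)w(s)+2\sum_{N_s>N/2}|A(s)|^{-1}\leq2q^r/d.
\end{equation}
When the first exception occurs, both factors $2$ are to be replaced by $3/2$.

We use the bound $\pi(m)\leq(3/2)^m$; see \cite{BO}. It gives $\pi_2(m)\leq3.11(5/3)^m$ for $m\geq17$, and this also holds for $m\leq16$ by inspection. Hence $U_m\leq4.4(5/3)^m$.

\medskip
1) \emph{Type $A_{n-1}$.} If $N_s>N/2$, then $s$ has an eigenvalue of multiplicity $n-j>n/2$, with $2j(n-j)<N$. In that case $w(s)\leq w_j:=\max(0,1-3j(n-j)/N)$.

For $j\geq1$, a coset has at most $(q+1)q^{j-1}/d$ such classes, and each has $\phi\leq j(3/2)^n$. Also $\phi(1)\leq u:=\sum_{\mu\vdash n}\gcd(d,\mu_1,\mu_2,\dots)$. So \eqref{crit} follows from
\begin{equation}\label{A}
d(u+2)+\sum_{\substack{1\leq j<n/2\\2j(n-j)<N}}(q+1)q^{j-1}\big(2+j(3/2)^nw_j\big)\leq2q^{n-1}.
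\end{equation}
For $n=4$ we need $du\leq\frac32(q^3-d)$ instead. This holds except for $SU_4(3)$, which has no centralizer of type $A_2$.

\medskip
2) \emph{Types $B_n$, $C_n$, $D_n$.} If $N_s>N/2$, then an eigenvalue $\pm1$ occupies $n-j$ coordinates, with $j\leq J:=\lceil n/2\rceil-1$. Now $w(s)\leq w_j:=\max(0,1-6j(n-j)/N)$. For $j\geq1$ there are $(q-1)q^{j-1}$ choices for the rest of the characteristic polynomial.

For even $q$, a classical factor of rank $m$ has at most $U_m$ unipotent classes or characters. So we need
\begin{equation}\label{even}
U_n+2q^J+\sum_{j=1}^J(q-1)q^{j-1}(3/2)^jU_{n-j}w_j\leq2q^n.
\end{equation}

For odd $q$, put $V_j=\max_{i\leq j}U_i(3/2)^{j-i}$. By Lemma \ref{count}, $\phi(s)\leq4U_{n-j}V_j$ in type $C$, and $\phi(s)\leq2U_{n-j}V_j$ in types $B$ and $D$. In type $B$ both signs of the dominant eigenvalue must be counted. So we need
\begin{equation}\label{odd}
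2(1+w')U_n+2\beta q^J+4\sum_{j=1}^J(q-1)q^{j-1}U_{n-j}V_jw_j\leq2q^n/d'.
\end{equation}
Here $(w',\beta,d')$ is $(\max(0,1-3/n),2,2)$, $(0,1,2)$ or $(0,1,4)$, according as $X$ has type $B$, $C$ or $D$. In type $D$ with $d=2$, the number of classes in a coset at most doubles, and the right side of \eqref{crit} doubles too.

\medskip
In \eqref{A}--\eqref{odd} we have $w_j=0$ for $j\geq0.22n$. The above bounds on $\pi(m)$ and $U_m$ therefore give all three inequalities for $n\geq25$. For smaller $n$ they follow by substitution, except when $q=3$ and $X$ has rank $2$ or $3$ in \eqref{odd}, or type $D_4$. Table 3 records the closest cases.

\begin{table}[ht]
\caption{The two sides of \eqref{A}--\eqref{odd}, with the left side rounded up.}
\begin{tabular}{ll|ll|ll}\hline
$(n,q,d)$&\eqref{A}&$q=2$&\eqref{even}&$q=3$&\eqref{odd}\\\hline
$(2,5,2)$&$10\leq10$&$C_3$&$16\leq16$&$B_4$&$75\leq81$\\
$(3,4,3)$&$21\leq32$&$C_4$&$29\leq32$&$B_5$&$181\leq243$\\
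$(4,3,4)$&$44\leq54$&$C_5$&$56\leq64$&$D_5$&$110\leq121.5$\\
$(6,2,3)$&$57\leq64$&$C_6$&$106\leq128$&$D_6$&$190\leq364.5$\\\hline
\end{tabular}
\end{table}

In the three excluded cases, only $s=1$ has $w(s)>0$. By the formulas in the proof of Lemma \ref{count}, $\phi(1)\leq7,20,36$ respectively. At most $1,2,1$ classes of $X'$ have $N_s>N/2$. So \eqref{crit} follows from $9\leq9$, $24\leq27$ and $38\leq40.5$.

\medskip
3) \emph{Exceptional types.} Only $s=1$ has $w(s)>0$. We have $\phi(1)\leq dk$, where $k$ is the number of unipotent characters. At most $q+1$ semisimple classes of $G_{sc}$ have $N_s>N/2$.

For $G_2$ we need $10\leq\frac32(q^2-1)$, which holds. For the other types, \eqref{crit} follows from $d^2k+2(q+1)\leq2q^r$. This holds except for $F_4(2)$ and ${}^2E_6(2)$.

For $F_4(2)$, the left side of \eqref{crit} exceeds the right by at most $7$. But a class with centralizer $3\times Sp_6(2)$ has $-\phi w=21/2$ and was counted only as $2$. For ${}^2E_6(2)$ we have $\phi(1)\leq44$, so the shortfall is at most $10/3$. The class with centralizer $3\times PSU_6(2)$ in the simple group has $-\phi w\geq33/4$, and was also counted as $2$. Thus $\sum\phi(s)w(s)\leq0$ in both cases.

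\medskip
\textbf{Proof of Theorems \ref{lie} and \ref{simple}.} We have shown that $v(h(S))\geq0$ for good $\ell\neq p$ in Corollary \ref{good}, for bad $\ell\neq p$ and for the Suzuki and Ree groups in \S\S5--8, and for $\ell=p$ in this section. This proves Theorem \ref{lie}. By the classification, every other finite simple group is cyclic, alternating, sporadic or the Tits group. For cyclic groups $h=1$, and the remaining groups are covered by \cite{Hi} and by Chigira's verification reported in \cite{Ki}. \hfill$\Box$

\end{document}
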